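\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A L\'evy-Khinchin formula for products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the L\'evy-Khinchin formula of Haagerup and Knudby to radial functions on all finite direct powers of a free group, including $\Z^d$, with a unique measure on $[-1,1]$. On a product of free groups whose ranks are finite and not all equal, no formula with a unique measure exists. We also extend their linear bound to all finitely generated non-amenable groups and to all finitely presented groups that are not virtually cyclic.
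\end{abstract}

\maketitle

\section{Introduction}

\noindent On a group with a word length $|\cdot|$, a function $\phi$ is \emph{radial} when $\phi(x)=\dot\phi(|x|)$ for some sequence $\dot\phi$. For the free group $\F_r$ with $1\le r<\infty$, put $q=2r-1$ and define polynomials by
$$
P_0(s)=1,\qquad P_1(s)=s,\qquad qP_{n+1}(s)=(q+1)sP_n(s)-P_{n-1}(s).
$$
For $r=\infty$ put $P_n(s)=s^n$. By Haagerup and Knudby \cite[Theorems 1.1 and 1.2]{HK}, the radial positive definite functions $\phi$ on $\F_r$, and the radial conditionally negative definite functions $\psi$ with $\psi(e)=0$, are exactly those given by
\begin{equation}\label{eq:HK}
\dot\phi(n)=\int_{-1}^1P_n(s)\,d\mu(s),\qquad
\dot\psi(n)=\int_{-1}^1\frac{1-P_n(s)}{1-s}\,d\nu(s)
\end{equation}
with finite positive measures $\mu$ and $\nu$, and these measures are unique. The case $r=1$ is classical, and for finite $r$ the first formula predates \cite{HK}.

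We study the same problem on a direct product of free groups, with the word length $|x|=|x_1|+\dots+|x_d|$. For $d\ge2$ the radial functions are not closed under convolution, so the spectral argument behind \eqref{eq:HK} no longer produces a measure on an interval. The closest earlier result is due to Vergara \cite[Theorem 1.4]{Ve}. He characterizes the radial positive definite kernels on a product of homogeneous trees by the positivity of a trace class operator, and by the existence of a representing measure on $[-1,1]^d$. As he points out, only very special measures on the cube give radial functions, and he leaves their analysis open. For $\F_r^d$ we find all of them.

Let $r<\infty$, $d\ge2$ and $\sigma=2\sqrt q/(q+1)$. For $s=\sigma\cos\theta$ with $0<\theta<\pi$, put $\zeta=q^{-1/2}e^{i\theta}$ and define $\dot\phi_s(n)=K_s(n)/K_s(0)$, where
\begin{equation}\label{eq:K}
K_s(n)=\frac1{2\pi i}\int_{\bar\zeta}^{\zeta}z^n\,\bigl(1-(q+1)sz+qz^2\bigr)^{d-2}\,\frac{1-qz^2}{(1-z^2)^d}\,dz
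\end{equation}
and the path is a line segment. For $\sigma<|s|\le1$, let $z_\pm$ be the roots of $1-(q+1)sz+qz^2$, with $|z_-|<|z_+|$, and define
\begin{equation}\label{eq:comp}
\dot\phi_s(n)=\frac{z_+^n-\beta^dz_-^n}{1-\beta^d},\qquad
\beta=\frac{z_-(1-z_+^2)}{z_+(1-z_-^2)}.
\end{equation}
At $s=\pm\sigma$ we define $\phi_s$ by continuity (Proposition~\ref{prop:family}). When $d=1$ or $r=\infty$ we set $\dot\phi_s(n)=P_n(s)$.

\begin{thm}\label{thm:posdef}
Let $1\le r\le\infty$ and $d\ge1$. For a radial function $\phi:\F_r^d\to\C$, these two conditions are equivalent.
\begin{enumerate}
\item $\phi$ is positive definite.
\item For some finite positive Borel measure $\mu$ on $[-1,1]$,
$$\phi(x)=\int_{-1}^1\phi_s(x)\,d\mu(s),\qquad x\in\F_r^d.$$
\end{enumerate}
The measure $\mu$ is unique and has total mass $\phi(e)$.
\end{thm}

\begin{thm}\label{thm:negdef}
Let $1\le r\le\infty$ and $d\ge1$. For a radial function $\psi:\F_r^d\to\C$ vanishing at $e$, these two conditions are equivalent.
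\begin{enumerate}
\item $\psi$ is conditionally negative definite.
\item For some finite positive Borel measure $\nu$ on $[-1,1]$,
$$\psi(x)=\int_{-1}^1\psi_s(x)\,d\nu(s),\qquad x\in\F_r^d,$$
where $\psi_s=(1-\phi_s)/(1-\dot\phi_s(1))$ for $s<1$, and $\psi_1=\lim_{s\to1}\psi_s$.
\end{enumerate}
The measure $\nu$ is unique and has total mass $\dot\psi(1)$. If $d\ge2$, then $\psi_1(x)=|x|$.
\end{thm}

Taking $d=1$ gives back \eqref{eq:HK}. The next theorem shows that equality of the ranks cannot be dropped. Write $\mathcal P(G)$ for the cone of radial positive definite functions on $G$, and $\mathcal N(G)$ for the cone of radial conditionally negative definite functions vanishing at $e$. An integral representation with a unique measure, over any parameter space, identifies a cone with the finite positive measures on that space. The cone must then be a lattice in the order that it defines.

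\begin{thm}\label{thm:lattice}
Let $G=\F_{r_1}\times\dots\times\F_{r_d}$, where $1\le r_i\le\infty$. These three conditions are equivalent.
\begin{enumerate}
\item $\mathcal P(G)$ is a lattice.
\item $\mathcal N(G)$ is a lattice.
\item The $r_i$ are all equal, or one of them is infinite.
\end{enumerate}
If some $r_i$ is infinite, Theorems~\ref{thm:posdef} and \ref{thm:negdef} hold on $G$ with $\phi_s(x)=s^{|x|}$.
\end{thm}

From \eqref{eq:HK}, Haagerup and Knudby deduced that the functions in $\mathcal N(\F_r)$ grow at most linearly when $r\ge2$. This conclusion holds on many groups for which no formula is available.

\begin{thm}\label{thm:linear}
Let $G$ be an infinite group with any finite symmetric generating set. Suppose that $G$ is non-amenable, or that $G$ is finitely presented and not virtually cyclic. Then there is a constant $a$ such that
$$\psi(x)\le a\,\dot\psi(1)\,|x|,\qquad \psi\in\mathcal N(G),\ x\in G.$$
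\end{thm}

Every infinite virtually cyclic group has a generating set for which this fails. We do not know whether the bound holds for all other finitely generated groups.

The analogue of Theorem~\ref{thm:posdef} for $\R^d$ with the $\ell^1$-norm is due to Cambanis, Keener and Simons \cite{CKS}. Berens and Xu \cite{BX} approached it through B-splines, and we adapt their idea to the range $|s|<\sigma$. For $r=1$ the numbers $K_s(n)$ are, up to a constant, the Fourier coefficients of B-splines studied by Buhmann, J\"ager and Xu \cite{BJX}. Their paper contains versions of \eqref{eq:average} and Lemma~\ref{lem:difference} for $q=1$, and it treats positive definiteness on the torus rather than on $\Z^d$. The range $|s|>\sigma$ has no abelian counterpart and needs a different argument.

We construct the functions $\phi_s$ in Section~\ref{sec:spherical}, and prove the two representation theorems in Sections~\ref{sec:posdef} and \ref{sec:negdef}. Section~\ref{sec:mixed} deals with Theorem~\ref{thm:lattice}. Section~\ref{sec:linear}, which is independent of the others, deals with Theorem~\ref{thm:linear}.

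\section{Generalized spherical functions}\label{sec:spherical}

\noindent Fix $1\le r<\infty$ and put
$$I=[-\sigma,\sigma],\qquad J=[-1,1]\setminus I,\qquad D=\{z\in\C:|z|<q^{-1/2}\}.$$
The set $J$ is empty when $q=1$. Let $N_0=1$ and $N_n=(q+1)q^{n-1}$ for $n\ge1$. We need the following standard facts (see \cite[Chapter II]{FN} and \cite[Section 2]{HK}). The Plancherel measure $m$ is a non-atomic probability measure with support $I$, and $\int P_nP_k\,dm=\delta_{nk}/N_n$. We have $|P_n|\le1$ on $[-1,1]$, and
\begin{equation}\label{eq:bound}
|P_n(s)|\le(n+1)q^{-n/2},\qquad s\in I.
\end{equation}
The recurrence for $P_n$ gives the generating function
\begin{equation}\label{eq:Q}
Q(z,s)=\sum_{n\ge0}N_nP_n(s)z^n=\frac{1-z^2}{1-(q+1)sz+qz^2}=\frac{a(z)}{w(z)-s},
\end{equation}
where
$$a(z)=\frac{1-z^2}{(q+1)z},\qquad w(z)=\frac{1+qz^2}{(q+1)z}.$$
The function $w$ maps $D\setminus\{0\}$ conformally onto $\C\setminus I$. We denote its inverse by $z_-$, in agreement with \eqref{eq:comp}. By orthogonality,
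\begin{equation}\label{eq:poisson}
\int_IP_n(s)Q(z,s)\,dm(s)=z^n,\qquad z\in D.
\end{equation}

For $k\in\N_0^d$ and $t\in[-1,1]^d$ write $|k|=\sum k_i$, $N_k=\prod N_{k_i}$ and $P_k(t)=\prod P_{k_i}(t_i)$. A radial function $\phi$ on $\F_r^d$ is positive definite if and only if there is a finite positive measure $M$ on $[-1,1]^d$ with
\begin{equation}\label{eq:spectral}
\dot\phi(|k|)=\int P_k\,dM,\qquad k\in\N_0^d.
\end{equation}
This is \cite[Theorem 1.4]{Ve} for $q>1$, and follows from Bochner's theorem for $q=1$. The $P_k$ span all polynomials, so $M$ is unique even among signed measures. In particular it is invariant under permutations of the coordinates. We call $M$ the \emph{spectral measure} of $\phi$, and we call $\phi$ \emph{tempered} if $M$ is carried by $I^d$. By weak$^*$ compactness, a pointwise limit of tempered functions is tempered.

Let $\chi_n$ be the indicator function of the sphere of radius $n$, and put $\hat\chi_n=\sum_{|k|=n}N_kP_k$. Thus
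\begin{equation}\label{eq:chi}
\sum_{n\ge0}\hat\chi_n(t)z^n=\prod_{i=1}^dQ(z,t_i).
\end{equation}
For a function $f$ on a group, $\|f\|$ denotes its norm as a convolution operator on $\ell^2$.

\begin{lem}\label{lem:transform}
Let $f$ be a real radial function on $\F_r^d$ with $\dot f(n)=O(\rho^nq^{-n/2})$ for some $\rho<1$. Then $\hat f=\sum_n\dot f(n)\hat\chi_n$ converges uniformly on $I^d$. The function $f$ is positive definite exactly when $\hat f\ge0$ on $I^d$, and $\|f\|=\max_{I^d}|\hat f|$.
\end{lem}
\begin{proof}
Convergence follows from \eqref{eq:bound}, and orthogonality gives
\begin{equation}\label{eq:inversion}
\dot f(|k|)=\int P_k\,\hat f\,dm^{\otimes d},\qquad k\in\N_0^d.
\end{equation}
Comparison with \eqref{eq:spectral} gives the criterion for positive definiteness. Applying it to $C\delta_e\pm f$ gives the norm.
\end{proof}

From here to the end of Section~\ref{sec:negdef} we assume $d\ge2$. Let $\lambda$ be uniformly distributed on the simplex $\{\lambda\in[0,1]^d:\sum\lambda_i=1\}$. The Hermite-Genocchi formula for divided differences, applied to the function $1/x$, says that
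\begin{equation}\label{eq:HG}
\E\,(\lambda_1c_1+\dots+\lambda_dc_d)^{-d}=(c_1\cdots c_d)^{-1},\qquad c_i>0.
\end{equation}
Hence $\prod_iQ(z,t_i)=\E\,Q(z,\lambda\cdot t)^d$ for small real $z$, and \eqref{eq:chi} yields
\begin{equation}\label{eq:average}
\hat\chi_n(t)=\E\,\hat\chi_n(\lambda\cdot t,\dots,\lambda\cdot t).
\end{equation}
Let $Y$ have law $m^{\otimes d}$ and be independent of $\lambda$. Put $U=\lambda\cdot Y$ and $c=(d-1)(q+1)$.

\begin{lem}\label{lem:density}
For $k\in\N_0^d$ and every continuous function $h$ on $I$,
$$\E\,[h(U)P_k(Y)]=c\int_{-\sigma}^{\sigma}h(s)K_s(|k|)\,ds.$$
\end{lem}
\begin{proof}
Let $n=|k|$. The left side is the integral of $h$ against a signed measure on $I$ with no mass at $\pm\sigma$. We compute its Cauchy transform $C(u)=\E[P_k(Y)/(u-U)]$.

For $v>\sigma$ and $z=z_-(v)$, formulas \eqref{eq:HG}, \eqref{eq:Q} and \eqref{eq:poisson} give
$$\E\,[P_k(Y)(v-U)^{-d}]=\prod_{i=1}^d\int_I\frac{P_{k_i}(t)}{v-t}\,dm(t)=z^na(z)^{-d}.$$
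For $u>\sigma$ we have $(u-U)^{-1}=(d-1)\int_u^\infty(v-u)^{d-2}(v-U)^{-d}\,dv$. Using Fubini's theorem and substituting $v=w(z)$, we obtain
$$C(u)=c\int_0^{z_-(u)}z^n\bigl(1-(q+1)uz+qz^2\bigr)^{d-2}\frac{1-qz^2}{(1-z^2)^d}\,dz.$$
The integrand is holomorphic for $z\in D$, so the identity extends to all $u\in\C\setminus I$. For $|s|<\sigma$ and $\eta\downarrow0$ we have $z_-(s-i\eta)\to\zeta$ and $z_-(s+i\eta)\to\bar\zeta$. Therefore
$$\frac{C(s-i\eta)-C(s+i\eta)}{2\pi i}\longrightarrow cK_s(n),$$
locally uniformly in $s$. The Stieltjes inversion formula finishes the proof.
\end{proof}

For a sequence $f$ write $\nabla f(n)=f(n)-f(n+2)$.

\begin{lem}\label{lem:difference}
There are polynomials $p_n$ of degree exactly $n$ such that
$$\nabla^dK_s(n)=(\sin\theta)^{2d-1}p_n(\cos\theta),\qquad s=\sigma\cos\theta,\quad 0<\theta<\pi.$$
\end{lem}
\begin{proof}
Applying $\nabla^d$ cancels the denominator in \eqref{eq:K}. The substitution $z=q^{-1/2}(\cos\theta+it\sin\theta)$ then gives
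$$\nabla^dK_s(n)=\frac{q^{-(n+1)/2}}{2\pi}(\sin\theta)^{2d-3}(R_n-R_{n+2})(\cos\theta),$$
where
$$R_n(\cos\theta)=\int_{-1}^1(1-t^2)^{d-2}(\cos\theta+it\sin\theta)^n\,dt.$$
Odd powers of $t$ integrate to zero. So $R_n$ is a polynomial of degree $n$, with leading coefficient $\int_{-1}^1(1-t^2)^{d-2}(1+t)^n\,dt>0$. Since $R_n-R_{n+2}$ vanishes at $\pm1$, we can extract a further factor $\sin^2\theta$.
\end{proof}

Now let $s\in J$. Then $|z_-|<q^{-1/2}<|z_+|\le1$ and $\beta=a(z_+)/a(z_-)\in[0,1)$. Moreover
\begin{equation}\label{eq:roots}
z_+^n=(1-\beta)P_n(s)+\beta z_-^n,
\end{equation}
because both sides satisfy the recurrence for $P_n(s)$ and agree for $n=0,1$. Define
$$m_-=Q(z_-,\cdot)\,m,\qquad m_+=(1-\beta)\delta_s+\beta m_-,\qquad
M_s=\frac{m_+^{\otimes d}-\beta^dm_-^{\otimes d}}{1-\beta^d},$$
and put $\gamma(s)=(1-\beta)/(1-\beta^d)\in[1/d,1]$.

\begin{lem}\label{lem:comp}
For $s\in J$ the function $\phi_s$ is positive definite with spectral measure $M_s$. This measure vanishes on $I^d$, and its restriction to $\{t:t_1\in J\}$ is $\gamma(s)\,\delta_s\otimes m_+^{\otimes(d-1)}$.
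\end{lem}
\begin{proof}
The measures $m_\pm$ are positive, and $\int P_n\,dm_\pm=z_\pm^n$ by \eqref{eq:poisson} and \eqref{eq:roots}. Hence $\int P_k\,dM_s=\dot\phi_s(|k|)$. The remaining claims hold because $\beta^dm_-^{\otimes d}$ is precisely the restriction of $m_+^{\otimes d}$ to $I^d$.
\end{proof}

\begin{prop}\label{prop:family}
We have $K_s(0)>0$ for $|s|<\sigma$, and for each $x$ the map $s\mapsto\phi_s(x)$ extends continuously to $[-1,1]$. The resulting functions have the following properties.
\begin{enumerate}
\item Each $\phi_s$ is positive definite with $\phi_s(e)=1$, and $\phi_s$ is tempered for $s\in I$.
\item $\phi_{-s}(x)=(-1)^{|x|}\phi_s(x)$, $\phi_1=1$, and $\dot\phi_\sigma(1)>0$.
\item The number $\epsilon(s)=1-\dot\phi_s(1)$ is positive for $s<1$, and $\psi_s(x)\to|x|$ as $s\to1$.
\end{enumerate}
\end{prop}
\begin{proof}
For $h\ge0$, Lemma~\ref{lem:density} shows that $x\mapsto\int h(u)K_u(|x|)\,du$ is positive definite and tempered. Letting $h(u)\,du$ tend to $\delta_s$, we get the same for $x\mapsto K_s(|x|)$ when $|s|<\sigma$. This function is non-zero by Lemma~\ref{lem:difference}, so $K_s(0)>0$. The symmetry in (2) comes from replacing $z$ by $-z$. It remains to examine $s\to\sigma$ and $s\to1$.

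Suppose $q>1$, and put $A_n(z)=z^{n+d}(1-z^2)^{-d}$ and $z_0=q^{-1/2}$. Then $A_n'(z_0)>0$, and
$$\dot\phi_s(n)=\frac{A_n(z_+)-A_n(z_-)}{A_0(z_+)-A_0(z_-)}\longrightarrow\frac{A_n'(z_0)}{A_0'(z_0)}\qquad\text{as }s\downarrow\sigma.$$
The integrand in \eqref{eq:K} equals $-(q+1)^{d-1}(w-s)^{d-2}w'A_n$. Integrate by parts and move the path to the arc $z=z_0e^{i\tau}$, on which $w=\sigma\cos\tau$. This shows that $K_s(n)$ is a constant multiple of
$$\int_{-\theta}^{\theta}(\cos\tau-\cos\theta)^{d-1}e^{i\tau}A_n'(z_0e^{i\tau})\,d\tau.$$
So $\dot\phi_s(n)$ has the same limit as $s\uparrow\sigma$. As $s\to1$ we have $z_+\to1$ and $\beta=O(1-z_+)$. Since $d\ge2$,
\begin{equation}\label{eq:near1}
1-\dot\phi_s(n)=n(1-z_+)+O\bigl((1-z_+)^2\bigr).
\end{equation}

Suppose $q=1$, so that $\sigma=1$. Move the path in \eqref{eq:K} to $z=e^{-\theta\eta}$, where $\eta=e^{i\tau}$ and $|\tau|\le\pi/2$. We get
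$$K_s(n)=\frac{\theta^{d-2}}{4\pi}\int_{-\pi/2}^{\pi/2}e^{-n\theta\eta}\,
\eta\Bigl(\frac{\cosh\theta\eta-\cos\theta}{\theta^2}\Bigr)^{d-2}\Bigl(\frac{\theta}{\sinh\theta\eta}\Bigr)^{d-1}d\tau.$$
As $\theta\to0$, the factor multiplying $e^{-n\theta\eta}$ tends uniformly to $(\cos\tau)^{d-2}$. Thus
$$\frac{1-\dot\phi_s(n)}{\theta}\longrightarrow n\,\frac{\int_{-\pi/2}^{\pi/2}(\cos\tau)^{d-1}\,d\tau}{\int_{-\pi/2}^{\pi/2}(\cos\tau)^{d-2}\,d\tau}.$$

Together with Lemma~\ref{lem:comp}, this proves everything except that $\epsilon(s)>0$ for $s<1$. If $\epsilon(s)=0$, the spectral measure of $\phi_s$ is the point mass at $(1,\dots,1)$, so $\phi_s=1$. Lemma~\ref{lem:difference} excludes this for $|s|<\sigma$, and (2) excludes it for $s=-1$. For $\sigma\le|s|<1$ we have $\dot\phi_s(n)\to0$ by \eqref{eq:bound} and \eqref{eq:comp}.
\end{proof}

\section{Positive definite maps}\label{sec:posdef}

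\noindent We obtain the measure in Theorem~\ref{thm:posdef} in two steps. First we split off a mixture of the $\phi_s$ with $s\in J$, leaving a tempered function. Then we represent tempered functions by measures on $I$.

\begin{lem}\label{lem:support}
Let $\tau$ be a finite signed measure on $[-1,1]$ such that $\int P_n\,d\tau=O((n+1)q^{-n/2})$. Then $\tau$ vanishes on $J$.
\end{lem}
\begin{proof}
The series $\sum_nN_nz^n\int P_n\,d\tau$ is holomorphic in $D$. For small $z\ne0$ it equals $a(z)\int(w(z)-t)^{-1}d\tau(t)$, by \eqref{eq:Q}. Since $a$ has no zeros in $D$, the Cauchy transform of $\tau$ extends holomorphically to $\C\setminus I$. By Stieltjes inversion, $\tau$ vanishes on $\R\setminus I$.
\end{proof}

\begin{prop}\label{prop:split}
For every $\phi\in\mathcal P(\F_r^d)$ there is a finite positive measure $\mu'$ on $J$ such that $\phi-\int_J\phi_s\,d\mu'(s)$ is positive definite and tempered.
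\end{prop}
\begin{proof}
Let $M$ be the spectral measure of $\phi$. For $k\in\N_0^{d-1}$, project the signed measure $P_k(t_2,\dots,t_d)\,dM(t)$ onto the first coordinate. The integral of $P_n$ against the projection is $\dot\phi(n+|k|)$. So the projection depends only on $j=|k|$, and we call it $\tau_j$. Every $j\ge0$ occurs, because $d\ge2$.

For $s\in J$, \eqref{eq:roots} gives $P_{n+1}(s)-z_+P_n(s)=(s-z_+)z_-^n$. Since $\int P_n\,d\tau_{j+1}=\int P_{n+1}\,d\tau_j$, the measure $\tau=\tau_{j+1}-1_Jz_+\tau_j$ satisfies
$$\int P_n\,d\tau=\int_IP_{n+1}\,d\tau_j+\int_J(s-z_+)z_-^n\,d\tau_j(s)=O((n+1)q^{-n/2}).$$
By Lemma~\ref{lem:support} and induction, $\tau_j=z_+^j\tau_0$ on $J$. On the other hand $z_+^{|k|}=\int P_k\,dm_+^{\otimes(d-1)}$. Comparing integrals of polynomials, we conclude that
$$M|_{\{t_1\in J\}}=\int_J\delta_s\otimes m_+^{\otimes(d-1)}\,d\tau_0(s).$$

Put $\mu'=\gamma^{-1}\tau_0|_J$, a finite positive measure, and $M'=\int_JM_s\,d\mu'(s)$. By Lemma~\ref{lem:comp}, $M'$ vanishes on $I^d$ and agrees with $M$ on $\{t_1\in J\}$. Both measures are invariant under permutations, so they agree on the whole complement of $I^d$. Hence the radial function $\phi-\int_J\phi_s\,d\mu'(s)$ satisfies \eqref{eq:spectral} with the positive measure $M-M'=M|_{I^d}$.
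\end{proof}

\begin{prop}\label{prop:tempered}
If $\phi\in\mathcal P(\F_r^d)$ is tempered, then $\phi=\int_I\phi_s\,d\mu(s)$ for a finite positive measure $\mu$ on $I$.
\end{prop}
\begin{proof}
Let $0<\rho<1$. The function $\rho^{|x|}$ is positive definite on each factor \cite{Ha}, so $f(x)=\rho^{|x|}\phi(x)$ is positive definite. By \eqref{eq:bound}, Lemma~\ref{lem:transform} applies to $f$. Thus $h(s)=\hat f(s,\dots,s)$ is continuous and non-negative on $I$, and \eqref{eq:average} gives $\hat f(t)=\E\,h(\lambda\cdot t)$. From \eqref{eq:inversion} and Lemma~\ref{lem:density} we get
$$\dot f(|k|)=\E\,[h(U)P_k(Y)]=\int_I\dot\phi_s(|k|)\,d\mu_\rho(s),\qquad d\mu_\rho(s)=c\,h(s)K_s(0)\,ds.$$
Each $\mu_\rho$ is positive with total mass $\phi(e)$. Since $s\mapsto\phi_s(x)$ is continuous on $I$, any weak$^*$ cluster point of $\mu_\rho$ as $\rho\to1$ represents $\phi$.
\end{proof}

These two propositions prove (1)$\implies$(2) in Theorem~\ref{thm:posdef} for $r<\infty$ and $d\ge2$. The converse follows from Proposition~\ref{prop:family}. Uniqueness is proved in the next section.

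\section{Conditionally negative definite maps}\label{sec:negdef}

\noindent By Proposition~\ref{prop:family}, each $\psi_s$ belongs to $\mathcal N(\F_r^d)$ and $s\mapsto\psi_s(x)$ is continuous. Also $\dot\psi_s(1)=1$ and $\epsilon(s)\psi_s=1-\phi_s$ for all $s\in[-1,1]$. In contrast with the case $d=1$, the numbers $\dot\psi_s(n)$ need not be polynomials in $s$, so uniqueness requires an argument.

\begin{lem}\label{lem:unique}
If $\nu$ is a finite signed measure on $[-1,1]$ and $\int\psi_s(x)\,d\nu(s)=0$ for all $x$, then $\nu=0$.
\end{lem}
\begin{proof}
We first show that $\nu$ vanishes on $J$, and for this we may assume $q>1$. By \eqref{eq:comp} and \eqref{eq:roots},
$$\dot\psi_s(n+1)-\dot\psi_s(n)=g(s)P_n(s)+(1-g(s))z_-^n,\qquad s\in J,$$
where $g(s)=(1-z_+)\gamma(s)/\epsilon(s)$ for $s<1$ and $g(1)=1$. (The second coefficient is found by setting $n=0$.) The function $g$ is strictly positive, and it is bounded by \eqref{eq:near1}. For $s\in I$ the left side is $O((n+1)q^{-n/2})$ uniformly in $s$, because $\phi_s$ is tempered and $\epsilon$ is bounded away from zero on $I$. Integrating against $\nu$ gives $\int_JP_n\,g\,d\nu=O((n+1)q^{-n/2})$. Lemma~\ref{lem:support} now shows that $\nu$ is carried by $I$.

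Let $q\ge1$ again, and put $W(s)=\nabla^d\dot\psi_s(0)/p_0$. This function is continuous on $I$. By Lemma~\ref{lem:difference} it has no zeros in the interior of $I$, and
$$\nabla^d\dot\psi_s(n)=W(s)\,p_n(s/\sigma)$$
there, hence on all of $I$. So $W\nu$ annihilates every polynomial, and $\nu$ is carried by $\{\pm\sigma\}$.

Both $\psi_\sigma$ and $\psi_{-\sigma}$ equal $1$ on the generators, so it suffices to see that they are distinct. If $q=1$, the first is unbounded and the second is bounded. If $q>1$, their limits at infinity are $1/(1\mp\dot\phi_\sigma(1))$, and $\dot\phi_\sigma(1)>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:posdef} and \ref{thm:negdef}]
The case $d=1$ is \eqref{eq:HK}. Let $d\ge2$ and $r<\infty$.

In Theorem~\ref{thm:negdef}, (2)$\implies$(1) is clear. For (1)$\implies$(2) we use the limiting procedure of \cite[Section 4]{HK}. By Schoenberg's theorem and Section~\ref{sec:posdef}, for $t>0$ there is a probability measure $\mu_t$ with $e^{-t\psi}=\int\phi_s\,d\mu_t(s)$. With $\nu_t=t^{-1}\epsilon\mu_t$ this becomes
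$$\frac{1-e^{-t\psi(x)}}t=\int_{-1}^1\psi_s(x)\,d\nu_t(s).$$
Taking $|x|=1$ shows that $\nu_t$ has mass at most $\dot\psi(1)$. Any weak$^*$ cluster point $\nu$ as $t\to0$ represents $\psi$. It is unique by Lemma~\ref{lem:unique}.

For uniqueness in Theorem~\ref{thm:posdef}, let $\mu$ be a signed measure with $\int\phi_s\,d\mu(s)=0$. Evaluation at $e$ shows that $\mu$ has total mass zero, so $\int\psi_s\,\epsilon(s)\,d\mu(s)=0$. Lemma~\ref{lem:unique} gives $\epsilon\mu=0$. Thus $\mu$ is a multiple of $\delta_1$, and hence zero.

Finally, consider any finite product of free groups that has a factor $\F_\infty$. A radial function is determined by its restriction to that factor, where \eqref{eq:HK} applies. Conversely, for $s\in[-1,1]$ the function $s^{|x|}$ is positive definite on every factor, and so on the product. Both theorems therefore hold with $\phi_s(x)=s^{|x|}$.
\end{proof}

\begin{rem}
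We never used that $q$ is odd. The same proofs apply to powers of the free product of $q+1$ copies of $\Z/2\Z$. They therefore describe the radial kernels on all the powers of homogeneous trees considered in \cite{Ve}.
\end{rem}

\section{Factors of different rank}\label{sec:mixed}

\noindent To prove Theorem~\ref{thm:lattice} we study the real Banach space $V(G)$ of real radial functions $f$ with $\|f\|<\infty$. The lattice property forces it to be a space of continuous functions. We rule this out with the Paley operator, which is the tool used in \cite{Pe} to distinguish spaces of analytic functions from spaces of continuous functions.

\begin{lem}\label{lem:kakutani}
Let $G$ be infinite and finitely generated. If $\mathcal P(G)$ or $\mathcal N(G)$ is a lattice, then $V(G)$ is isometric to $C(\Omega,\R)$ for a compact space $\Omega$.
\end{lem}
\begin{proof}
Order $V=V(G)$ by the cone $V_+=V\cap\mathcal P(G)$. Then $\|f\|$ is the least $C$ with $-C\delta_e\le f\le C\delta_e$. By Kakutani's representation theorem, it suffices to show that $V_+$ is a lattice. A hereditary subcone of a lattice cone is a lattice, and $V_+$ is hereditary in $\mathcal P(G)$. This settles the first case.

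For the second case, we claim that $f\mapsto f(e)-f$ is a bijection of $V_+$ onto the hereditary subcone
$$\{\psi\in\mathcal N(G):C(1-\delta_e)-\psi\in\mathcal N(G)\text{ for some }C\ge0\}.$$
The map takes values in this subcone, and it is injective because $V\subseteq\ell^2(G)$. Given $\psi$ in the subcone, consider the form $-\sum_{x,y}c_xc_y\psi(y^{-1}x)$ on finitely supported real functions $c$ with sum zero. It lies between $0$ and $C\|c\|_2^2$. Since $G$ is infinite, such $c$ are dense in $\ell^2(G,\R)$. The form thus extends to a bounded, positive, invariant form, with kernel $f(y^{-1}x)$ say. Evaluating at $c=\delta_x-\delta_e$ gives $\psi=f(e)-f$. In particular $f$ is radial, so $f\in V_+$.
\end{proof}

\begin{prop}\label{prop:paley}
Let $2\le r<\infty$, $q=2r-1$ and $l\ge1$. Let $\Lambda$ be an infinite finitely generated group whose spheres satisfy
\begin{equation}\label{eq:small}
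\sum_{n\ge0}q^{-n/2}\|\chi_n^\Lambda\|<\infty.
\end{equation}
Give $G=\F_r^l\times\Lambda$ the sum of the word lengths. Then $V(G)$ is not isomorphic to any $C(\Omega,\R)$.
\end{prop}
\begin{proof}
For a radial $f$ and a power series $B=\sum B_nz^n$ write $\la f,B\ra=\sum\dot f(n)B_n$.

\emph{Step 1: a bounded map into $H^\infty$.} Let $f\in V(G)$. Then $|\dot f(n)|\le q^{-n/2}\|f\|$, since $\|f\|_2\le\|f\|$. So for $|\xi|<1$ we may define
$$\Theta f(\xi)=\Bigl\la f,\frac{(1-z^2)^l}{(1-\sqrt q\,\xi z)^l}\Bigr\ra=\sum_{n\ge0}\binom{n+l-1}{n}q^{n/2}\,\nabla^l\dot f(n)\,\xi^n.$$
For $0<\rho<1$ put $g(x)=\rho^{|x|}f(x)$. Given $j\ge0$, choose $y\in\Lambda$ of length $j$. The convolution operator of $x\mapsto\dot f(|x|+j)$ on $\F_r^l$ is the block of the convolution operator of $f$ between the cosets $\F_r^l\times\{e\}$ and $\F_r^l\times\{y\}$. Its norm is therefore at most $\|f\|$. Multiplication by $\rho^{|x|}$ does not increase convolution norms on $\F_r^l$, because this function is positive definite there. Hence $x\mapsto\dot g(|x|+j)$ also has norm at most $\|f\|$ on $\F_r^l$. By Lemma~\ref{lem:transform} and \eqref{eq:chi},
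$$|\la g,z^jQ(z,s)^l\ra|\le\|f\|,\qquad s\in I,\quad j\ge0.$$
For $\xi=e^{i\theta}$ and $s=\sigma\cos\theta$ we have
$$\frac{(1-z^2)^l}{(1-\sqrt q\,\xi z)^l}=(1-\sqrt q\,\bar\xi z)^l\,Q(z,s)^l.$$
Expanding the first factor gives $|\Theta g|\le(1+\sqrt q)^l\|f\|$ on the unit circle. The series $\Theta g$ converges for $|\xi|<1/\rho$, so the same bound holds in the unit disc. Letting $\rho\to1$, we see that $\Theta:V(G)\to H^\infty$ is bounded.

\emph{Step 2: a bounded sequence.} For $n\ge1$, let $f_n$ be $n^{1-l}q^{-n/2}$ times the coefficient of $z^n$ in $(1-qz^2)^l\sum_k\chi_k^Gz^k$. Then $f_n$ is radial, and
$$f_n=n^{1-l}q^{-n/2}\sum_{k=0}^nb_k\otimes\chi^\Lambda_{n-k},$$
where $b_k$ is the radial function on $\F_r^l$ whose transform at $t_i=\sigma\cos\theta_i$ is the coefficient of $z^k$ in
$$(1-qz^2)^l\prod_{i=1}^lQ(z,t_i)=(1-z^2)^l\prod_{i=1}^l\Bigl(1+2\sum_{j\ge1}q^{j/2}\cos(j\theta_i)z^j\Bigr).$$
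Thus $\|b_k\|\le4^l(k+1)^{l-1}q^{k/2}$, and \eqref{eq:small} gives $\sup_n\|f_n\|<\infty$. We have $\dot f_n(n)=n^{1-l}q^{-n/2}$ and $\dot f_n(j)=0$ for $j>n$. So the $n$th Taylor coefficient of $\Theta f_n$ is
\begin{equation}\label{eq:large}
n^{1-l}\binom{n+l-1}{n}\ge\frac1{(l-1)!}.
\end{equation}

\emph{Step 3: the contradiction.} Let $Tf$ be the sequence of Taylor coefficients of $\Theta f$ at the indices $2^k$. Paley's inequality \cite{Pa} states that $\|Tf\|_{\ell^2}\le C\|\Theta f\|_{H^1}$ for an absolute constant $C$. For any finite family $(h_j)$ in $V(G)$, Step 1 then gives
$$\sum_j\|Th_j\|_{\ell^2}\le C\Bigl\|\sum_j|\Theta h_j|\Bigr\|_\infty\le C'\max_{\pm}\Bigl\|\sum_j\pm h_j\Bigr\|.$$
In other words, $T:V(G)\to\ell^2$ is absolutely summing. It is not compact, since by \eqref{eq:large} the $k$th coordinate of $Tf_{2^k}$ stays away from zero.

However, every absolutely summing operator $C(\Omega,\R)\to\ell^2$ is compact. Indeed, by Pietsch's theorem it factors through the natural map $C(\Omega,\R)\to L^1(\omega)$ for some probability measure $\omega$, and that map is weakly compact. By the Dunford-Pettis theorem, a bounded operator $L^1(\omega)\to\ell^2$ takes weakly compact sets to compact sets. (See \cite{DJT} for these facts.)
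\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
If (3) holds, Section~\ref{sec:negdef} identifies both cones with the finite positive measures on $[-1,1]$. This gives (1), (2) and the last assertion.

If (3) fails, write $G=\F_r^l\times\Lambda$, where $r$ is the largest rank and $\Lambda$ is the product of the factors of smaller rank. On such a factor, \eqref{eq:bound} and Lemma~\ref{lem:transform} give $\|\chi_n\|\le2(n+1)q_i^{n/2}$ with $q_i=2r_i-1<q$. The sum in \eqref{eq:small} is at most the product of the corresponding sums for the factors, so it is finite. By Lemma~\ref{lem:kakutani} and Proposition~\ref{prop:paley}, both (1) and (2) fail.
\end{proof}

\section{Linear bound}\label{sec:linear}

\noindent Let $G$ be an infinite group with a finite symmetric generating set $S$ not containing $e$, and let $\psi\in\mathcal N(G)$. There are an orthogonal representation $\pi$ and a map $b$ with $b(xy)=b(x)+\pi(x)b(y)$ and $\psi(x^{-1}y)=\|b(x)-b(y)\|^2$; see \cite[Section 2.10]{BHV}. In particular $\dot\psi^{1/2}$ is subadditive. If $\dot\psi(1)=0$ then $\psi=0$, so we normalize $\dot\psi(1)=1$.

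Write $\psi(x,y)=\psi(x^{-1}y)$ and $\Delta(n)=\dot\psi(n+1)-\dot\psi(n)$. For edges $\{x,x'\}$ and $\{y,y'\}$ of the Cayley graph,
\begin{equation}\label{eq:cross}
|\psi(x',y)-\psi(x,y)-\psi(x',y')+\psi(x,y')|=2|\la b(x)-b(x'),b(y)-b(y')\ra|\le2.
\end{equation}
Taking both edges on one geodesic gives
\begin{equation}\label{eq:second}
|\Delta(n+1)-\Delta(n)|\le2,\qquad n\ge0.
\end{equation}
On a product of at least two free groups we may take $x=e$, a generator $x'$ of the second factor, an element $y$ of length $n$ in the first factor, and $y'=yx'$. Then \eqref{eq:cross} gives $|\Delta(n)|\le1$. For these groups, with their standard generators, the optimal constant in Theorem~\ref{thm:linear} is therefore $a=1$.

The next proof uses a parity argument familiar from the study of cutsets \cite{BB,Ti}.

\begin{lem}\label{lem:oneend}
Suppose $G$ has one end and a presentation on $S$ with relators of length at most $L$. Then $|\Delta(n)|\le2L+2$ for all $n$.
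\end{lem}
\begin{proof}
Choose an edge $\{x',x\}$ on a bi-infinite geodesic, and let
$$A=\{y\in G:|x'^{-1}y|=|x^{-1}y|+1\}.$$
Call an edge $\{y,y'\}$ with $y\in A$ and $y'\notin A$ a \emph{boundary edge}, and call $n=|x^{-1}y|$ its \emph{level}. Either $y'$ is equidistant from $x$ and $x'$, or the triangle inequality forces $|x'^{-1}y'|=n$ and $|x^{-1}y'|=n+1$. The left side of \eqref{eq:cross} is then $|\Delta(n)|$ or $2|\Delta(n)|$. So $|\Delta(n)|\le2$ whenever $n$ is a level. By \eqref{eq:second}, it suffices to show that every interval $(N,N+L]$ with $N\ge0$ contains a level.

Suppose one does not, and let $E$ be the finite set of boundary edges of level at most $N$. Every closed path traverses boundary edges an even number of times. If a closed path of length at most $L$ meets $E$, all its boundary edges have level at most $N+L$, and so belong to $E$. Thus each relator loop traverses $E$ an even number of times. Every closed path is a sum of relator loops modulo $2$, so the same holds for all closed paths.

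The only boundary edge on our geodesic is $\{x',x\}$, and it lies in $E$. After deleting $E$, both $x$ and $x'$ therefore lie in infinite components. These components coincide, since $G$ has one end. A path from $x$ to $x'$ avoiding $E$, followed by the edge $\{x',x\}$, traverses $E$ exactly once. This is a contradiction.
\end{proof}

For non-amenable groups we use the random walk obstruction to fast growth of cocycles, due to Guentner and Kaminker \cite{GK} and Naor and Peres \cite{NP}. Radiality turns it into a pointwise bound.

\begin{lem}\label{lem:nonamenable}
If $G$ is non-amenable, then $\dot\psi(n)\le an$ for all $n$, where $a$ depends only on $G$ and $S$.
\end{lem}
\begin{proof}
Let $(X_n)$ be the simple random walk started at $e$. Put $v=\E\,b(X_1)$ and $P=\E\,\pi(X_1)$, a self-adjoint contraction. For $y\in S$ we have $\psi(xy)=\psi(x)+1-2\la b(x^{-1}),b(y)\ra$. Since $X_n^{-1}$ has the same law as $X_n$,
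$$\E\,\psi(X_{n+1})-\E\,\psi(X_n)=1-2\la(1+P+\dots+P^{n-1})v,v\ra\le1.$$
Hence $\E\,\psi(X_n)\le n$.

By Kesten's theorem there is $\rho<1$ with $\mathbb P(X_n=x)\le\rho^n$ for all $x$ and $n$. Choose $0<\kappa<1$ so that $\eta=(|S|+1)^\kappa\rho<1$. For $n\ge1$ we get $\mathbb P(|X_n|\le\kappa n)\le\eta^n\le\eta$. Consequently there is an integer $k$ with $\kappa n<k\le n$ and $\dot\psi(k)\le n/(1-\eta)$. By subadditivity,
$$\dot\psi(n)^{1/2}\le\Bigl(\frac n{1-\eta}\Bigr)^{1/2}+\dot\psi(n-k)^{1/2},\qquad n-k<(1-\kappa)n.$$
Induction on $n$ proves the lemma with $a=(1-\eta)^{-1}(1-\sqrt{1-\kappa})^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:nonamenable} we may assume that $G$ is amenable, finitely presented and not virtually cyclic. A group with two ends is virtually cyclic, and a group with infinitely many ends contains $\F_2$ by Stallings' theorem \cite{St}. So $G$ has one end, and Lemma~\ref{lem:oneend} applies.
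\end{proof}

\begin{rem}
Virtually cyclic groups have to be excluded. If $G$ is infinite and virtually cyclic, there is a homomorphism $p$ with finite kernel $N$ onto $\Z$ or the infinite dihedral group. Give the image its standard generators, so that its Cayley graph is a line, and let $S=\{x\ne e:|p(x)|\le1\}$. Then $|x|^2=|p(x)|^2+1_N(x)-\delta_e(x)$. Here $|p(x)|^2$ is conditionally negative definite and $|N|\delta_e-1_N$ is positive definite. It follows that $|x|^2+|N|(1-\delta_e(x))$ belongs to $\mathcal N(G)$, and this function grows quadratically.
\end{rem}

\end{document}
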